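\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hol}{\operatorname{Hol}}

\title{\textbf{A short proof of the Obata holonomy reduction\\
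on Joyce hypercomplex manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brienza, Fowdar, Gentili and Vezzoni proved that on a Joyce hypercomplex
manifold $\T^\ell\times G$, with $G$ simple and different from $\SU(2k+1)$, the
Obata holonomy is never the whole quaternionic general linear group. We give a
short proof from basic Lie theory. It needs neither the classification of
left-invariant hypercomplex structures nor a type-by-type analysis. The main
point is that $J$ is a Lie algebra cocycle, and that on the negative root spaces
of $I$ it is the coboundary of a single vector. The same observation recovers
their theorem on restricted holonomy and twisted Calabi--Yau structures.
\end{abstract}

\tableofcontents

\section{Introduction}

Three integrable complex structures $I,J,K$ on a manifold $M^{4n}$ form a
\emph{hypercomplex structure} if $IJ=-JI=K$. Exactly one torsion-free connection
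$\nabla$ makes all three parallel \cite{Ob}. This is the \emph{Obata
connection}, and its holonomy group lies in $\GL(n,\HH)$.

Spindel, Sevrin, Troost and Van Proeyen \cite{SSTvP} and Joyce \cite{Joy}
constructed left-invariant hypercomplex structures on products of a compact
semisimple group with a suitable torus. For a simple group, the resulting
\emph{Joyce hypercomplex manifolds} are $\SU(2k+1)$ and the members of the
following two lists, where $k\geq1$:
\begin{gather}
\begin{gathered}
\T^k\times\SO(2k+1),\quad \T^k\times\Sp(k),\quad \T^{2k}\times\SO(4k),\\
\T^7\times\mathrm E_7,\quad \T^8\times\mathrm E_8,\quad
\T^4\times\mathrm F_4,\quad \T^2\times\mathrm G_2;
\end{gathered}\label{list1}\\[1ex]
S^1\times\SU(2k+2),\quad \T^{2k-1}\times\SO(4k+2),\quad
\T^2\times\mathrm E_6.\label{list2}
\end{gather}
The Hopf surface $S^1\times\SU(2)$ appears as $\T^1\times\Sp(1)$. Dimitrov and
Tsanov \cite{DT} showed that Joyce's construction accounts for all
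left-invariant hypercomplex structures on compact groups. Bedulli, Gori and
Podest\`a \cite{BGP} obtained such a classification in the presence of a
naturally reductive hyperhermitian metric.

Soldatenkov \cite{Sol} found that the Obata holonomy of $\SU(3)$ is all of
$\GL(2,\HH)$, and full holonomy was then expected for the other groups, the Hopf
surface aside. Brienza, Fowdar, Gentili and Vezzoni showed that the opposite is
true.

\begin{introthm}[\cite{BFGV}]\label{THM:A}
For every left-invariant hypercomplex structure on a group $M^{4n}$ in
\eqref{list1} or \eqref{list2}, one has
\[
\Hol(\nabla)\subsetneqq\GL(n,\HH).
\]
\end{introthm}

Their proof first invokes the classification to reduce to Joyce's structures.
It then establishes bracket relations between the layers of the Joyce
decomposition, differentiates one vector field in each layer, and deduces that a
layer of real dimension four is parallel. Finally, such a layer is located in
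each type separately, with the help of Wolf spaces and extended Dynkin diagrams.

We reach the same parallel subbundle directly. The complex structure $I$ alone
determines a system of positive roots. Since $\nabla$ has no torsion, $J$
satisfies a cocycle identity, and a comparison of eigenvalues produces one vector
$E$ with
\[
JX=[X,E]^{1,0}\qquad\text{for every negative root vector }X.
\]
This formula replaces both the classification and the computations on the
layers. It shows that $J$ sends the root space of a highest root into the Cartan
subalgebra, and that this property is inherited by the highest roots of the
orthogonal subdiagram. Outside type $A_{2k}$, a uniform argument shows that the
descent ends at a simple root, which gives a parallel quaternionic line. The
proof covers every compact connected Lie group with a simple factor not of type
$A_{2k}$ (Theorem \ref{main}), and it is complete by the end of Section
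\ref{sec:red}.

Several ingredients have earlier sources. Descent along highest roots goes back
to Wolf \cite{Wo} and to Kostant's cascade \cite{Ko}, and it underlies
\cite{SSTvP,Joy,BGP,DT}. In particular, the information on $J$ in Lemma
\ref{lem:descent} is contained in the classification results; what we contribute
is its quick derivation from the formula above. The link between anticommuting
structures, left-symmetric algebras and bijective cocycles is familiar from
\cite{AS,Bai}, and Lemma \ref{lem:E} adapts the standard weight argument in Lie
algebra cohomology \cite{HS}. The factorisation of the longest element in Lemma
\ref{lem:roots} is Kostant's \cite[Proposition 1.10]{Ko}, and the special role of
$A_{2k}$ for the cascade is well known \cite{Pa}. All four lemmas are proved in
full below.

The second theorem of \cite{BFGV} follows from the same lemmas. It concerns the
\emph{twisted Calabi--Yau system} of \cite{GRST},
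\begin{equation}\label{tCY}
\partial\bar\partial\omega=0,\qquad d\Psi=\theta\wedge\Psi,\qquad d\theta=0.
\end{equation}
Here $\omega=g(I\cdot,\cdot)$ for a Hermitian metric $g$, the Lee form $\theta$
is defined by $d\omega^{2n-1}=\theta\wedge\omega^{2n-1}$, and $\Psi$ is a
non-zero $(2n,0)$-form of constant norm.

\begin{introthm}[\cite{BFGV}]\label{THM:B}
For every left-invariant hypercomplex structure on a group $M^{4n}$ in
\eqref{list1}, the restricted holonomy group of $\nabla$ lies in $\SL(n,\HH)$,
and \eqref{tCY} has a left-invariant solution on $(M,I)$.
\end{introthm}

Section \ref{sec:pre} fixes the notation, and Section \ref{sec:lem} contains the
four lemmas. Theorems \ref{THM:A} and \ref{THM:B} are deduced in Sections
\ref{sec:red} and \ref{sec:B}, respectively.

\section{Preliminaries}\label{sec:pre}

Throughout, $M^{4n}$ is a compact connected Lie group with a left-invariant
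hypercomplex structure. We write $\fu$ for its Lie algebra of left-invariant
vector fields and set $\g=\fu\otimes\C$. Types refer to $I$, so that
$X^{1,0}=\frac12(X-iIX)$ and $X^{0,1}=\frac12(X+iIX)$. The complex linear
extension of $J$ commutes with conjugation and interchanges the subalgebras
$\g^{1,0}$ and $\g^{0,1}$.

\subsection{The roots of a complex structure}

The next classical fact involves only $I$. It is the converse of Samelson's
construction \cite{Sam}; see \cite{Wa,Sn}. We recall the usual argument.

\begin{prop}\label{prop:sam}
There are an $I$-invariant maximal abelian subalgebra $\ft\subseteq\fu$ and a
positive system $\Delta^+$ in the root system $\Delta$ of $\h=\ft\otimes\C$ such
that
\[
\g^{1,0}=\h^{1,0}\oplus\n^+,\qquad \g^{0,1}=\h^{0,1}\oplus\n^-,
\qquad\text{where }\ \n^\pm=\bigoplus_{\alpha\in\Delta^+}\g_{\pm\alpha}.
\]
\end{prop}

\begin{proof}
Regard $\g^{0,1}$ as a point of a Grassmannian. As $\fu+\g^{0,1}=\g$, its
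$M$-orbit is open in its orbit under the connected adjoint group of $\g$. By
compactness the two orbits coincide and form a projective variety. Borel's fixed
point theorem then gives a maximal abelian subalgebra $\ft\subseteq\fu$
normalising $\g^{0,1}$, hence also $\g^{1,0}$. Each of these is therefore the sum
of a subspace of $\h$ and some root spaces. Since
$\overline{\g_\alpha}=\g_{-\alpha}$, the roots occurring in $\g^{1,0}$ form a
closed set containing exactly one root of each pair $\pm\alpha$, that is, a
positive system.
\end{proof}

Let $H_\alpha\in i\ft$ denote the coroot of $\alpha$. Roots take real values on
$i\ft$, and $I$ preserves $i\ft$. Thus, for $H\in i\ft$ and $\beta\in\Delta$,
\begin{equation}\label{re}
2\operatorname{Re}\beta(H^{0,1})=\beta(H),\qquad
2\operatorname{Im}\beta(H^{0,1})=\beta(IH),\qquad
\overline{H^{1,0}}=-H^{0,1}.
\end{equation}

We identify the set $\Pi$ of simple roots with the Dynkin diagram. For
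$D\subseteq\Pi$, let $\Delta_D$ be the root system spanned by $D$, let $w_D$ be
the longest element of its Weyl group, and let $\g_D$ be the subalgebra generated
by the $\g_{\pm\alpha}$ with $\alpha\in D$. If $D$ is connected with highest root
$\mu$, we set
\[
D'=\{\alpha\in D:(\alpha,\mu)=0\}.
\]
Since $(\alpha,\mu)\geq0$ for all $\alpha\in D$, the roots of $\Delta_D$
orthogonal to $\mu$ are exactly those of $\Delta_{D'}$. For the standard facts on
root systems we refer to \cite{Bou}.

\subsection{The Obata connection}

By uniqueness $\nabla$ is left-invariant, so each $\nabla_X$, $X\in\g$, is an
endomorphism of $\g$ commuting with $I$ and $J$. Taking the $(1,0)$-part of
$[X,Y]=\nabla_XY-\nabla_YX$ gives (cf.\ \cite[Section 2]{Sol})
\begin{equation}\label{dbar}
\nabla_XY=[X,Y]^{1,0}\qquad\text{for }X\in\g^{0,1},\ Y\in\g^{1,0}.
\end{equation}
This is the natural representation of the Lie algebra $\g^{0,1}$ on
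$\g/\g^{0,1}\cong\g^{1,0}$. As $[\g^{0,1},\h]\subseteq\n^-$, we have
\begin{equation}\label{kill}
\nabla_X\h^{1,0}=0\qquad\text{for }X\in\g^{0,1}.
\end{equation}
Applying $J$ to $[X,Y]=\nabla_XY-\nabla_YX$ shows instead that
$J\colon\g^{0,1}\to\g^{1,0}$ is a cocycle for this representation:
\begin{equation}\label{cocycle}
J[X,Y]=\nabla_XJY-\nabla_YJX\qquad\text{for }X,Y\in\g^{0,1}.
\end{equation}

\section{Technical Lemmas}\label{sec:lem}

We begin by solving \eqref{cocycle}.

\begin{lem}\label{lem:E}
There exists $E\in\n^+$ such that
\[
JX=[X,E]^{1,0}\quad\text{for }X\in\n^-,\qquad\qquad
JH-[H,E]\in\h^{1,0}\quad\text{for }H\in\h^{0,1}.
\]
\end{lem}

\begin{proof}
By \eqref{re} we can choose $H_0\in\h^{0,1}$ with
$\operatorname{Re}\alpha(H_0)>0$ for all $\alpha\in\Delta^+$. On $\g^{1,0}$, the
operator $A=\nabla_{H_0}$ vanishes on $\h^{1,0}$ and multiplies $\g_\alpha$ by
$\alpha(H_0)$. Hence there is $E\in\n^+$ with $JH_0-AE\in\h^{1,0}$. Define
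\[
\varphi\colon\g^{0,1}\to\g^{1,0},\qquad \varphi(X)=JX-\nabla_XE=JX-[X,E]^{1,0}.
\]
Because \eqref{dbar} is a representation, $\varphi$ satisfies the same cocycle
identity as $J$. Moreover $\varphi(H_0)\in\h^{1,0}$, so by \eqref{kill}
\[
\varphi([H_0,X])=A\varphi(X)\qquad\text{for all }X\in\g^{0,1}.
\]
For $X\in\h^{0,1}$ this says that $\varphi(X)\in\ker A=\h^{1,0}$. For
$X\in\g_{-\alpha}$ it says that $A\varphi(X)=-\alpha(H_0)\varphi(X)$. No
eigenvalue of $A$ has negative real part, so $\varphi(X)=0$.
\end{proof}

Fix such an $E$ and write $E=\sum_{\beta\in\Delta^+}E_\beta$ with
$E_\beta\in\g_\beta$. Call a subset $D\subseteq\Pi$ \emph{adapted} if
\[
[E_\beta,\g_D]=0\qquad\text{for all }\beta\in\Delta^+\setminus\Delta_D.
\]
The set $\Pi$ is trivially adapted. The connected components of an adapted set
are adapted, because distinct components generate commuting subalgebras.

\begin{lem}\label{lem:descent}
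Let $D$ be connected and adapted, with highest root $\mu$. Then:
\begin{enumerate}
\item $JX=[X,E_\mu]^{1,0}$ for $X\in\g_{-\mu}$. In particular $E_\mu\neq0$,
$J\g_{-\mu}=\C H_\mu^{1,0}$ and $J\g_\mu=\C H_\mu^{0,1}$.
\item $\beta(H_\mu^{0,1})=0$ whenever $\beta\neq\mu$ and $E_\beta\neq0$.
\item $D'$ is adapted.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\in\g_{-\mu}$. The bracket $[X,E_\beta]$ vanishes if
$\beta\notin\Delta_D$, and lies in $\n^-$ if $\beta\in\Delta_D\setminus\{\mu\}$.
So Lemma \ref{lem:E} gives $JX=[X,E_\mu]^{1,0}$. The rest of statement 1 follows
because $J$ is injective and commutes with conjugation.

Since $J^2=-\mathrm{Id}$, we get $JH_\mu^{0,1}\in\g_\mu$. By Lemma \ref{lem:E},
the $\g_\beta$-component of this vector is $\beta(H_\mu^{0,1})E_\beta$. This
proves statement 2.

For statement 3, let $\beta\notin\Delta_{D'}$ with $E_\beta\neq0$. If
$\beta\notin\Delta_D$, then $E_\beta$ commutes with $\g_D\supseteq\g_{D'}$. If
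$\beta\in\Delta_D$, then $(\beta,\mu)\neq0$, so statement 2 and \eqref{re} force
$\beta=\mu$. For $\alpha\in D'$ the sum $\mu+\alpha$ is not a root, and neither
is its image $\mu-\alpha$ under the reflection $s_\alpha$. Hence $E_\mu$ commutes
with $\g_{D'}$.
\end{proof}

The next lemma, which concerns root systems only, tells us where the descent
from $D$ to $D'$ stops.

\begin{lem}\label{lem:roots}
Let $D$ be connected, with highest root $\mu$. Then $w_D=s_\mu w_{D'}$. If $D$ is
not of type $A_1$ or $A_{2k}$, then $D'$ is non-empty and none of its components
has type $A_{2l}$.
\end{lem}

\begin{proof}
Put $w=s_\mu w_{D'}$, so that $w\mu=-\mu$, and let $\beta\in\Delta_D$ be
positive. If $\beta\in\Delta_{D'}$, then $w\beta=w_{D'}\beta$ is negative.
Otherwise $(w\beta,\mu)=-(\beta,\mu)<0$, and $w\beta$ is again negative. Thus
$w=w_D$.

Suppose that $D'$ is empty. Then $\alpha(H_\mu)\geq1$ for every $\alpha\in D$,
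while $\mu(H_\mu)=2$. So $\mu$ has height at most $2$, and $D$ has type $A_1$ or
$A_2$.

Suppose that $D'$ has a component of type $A_{2l}$. The automorphism $-w_D$ of
$D$ agrees with $-w_{D'}$ on $D'$, so it reverses this component and swaps the
two ends of its middle edge. It therefore interchanges the two halves into which
that edge cuts the tree $D$. A connected Dynkin diagram has at most one branch
node and at most one multiple edge, so $D$ has neither. Hence $D$ is a simply
laced chain with an even number of nodes.
\end{proof}

\begin{lem}\label{lem:parallel}
Let $\alpha$ be a simple root with $J\g_{-\alpha}=\C H_\alpha^{1,0}$, and set
$V=\C H_\alpha^{1,0}\oplus\g_\alpha$. Then $\fu\cap(V\oplus\overline V)$ spans a
left-invariant parallel subbundle of $TM$ of quaternionic rank one.
\end{lem}

\begin{proof}
The hypothesis and its conjugate give $J\overline V=V$, so
$\fu\cap(V\oplus\overline V)$ is a quaternionic line. As $\alpha$ is simple,
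\[
[\g^{0,1},\g_\alpha]\subseteq\g_\alpha\oplus\C H_\alpha\oplus\n^-.
\]
By \eqref{dbar} and \eqref{kill}, it follows that $\nabla_XV\subseteq V$ for
$X\in\g^{0,1}$. For $X\in\g^{1,0}$, conjugation gives
$\nabla_X\overline V\subseteq\overline V$, and applying $J$ gives
$\nabla_XV\subseteq V$. So every $\nabla_X$ preserves $V$, and hence also
$\overline V$.
\end{proof}

\section{Holonomy reduction}\label{sec:red}

Every group in \eqref{list1} and \eqref{list2} satisfies the hypothesis of the
following theorem, which therefore contains Theorem \ref{THM:A}.

\begin{thm}\label{main}
Let $M^{4n}$ be a compact connected Lie group whose Lie algebra has a simple
ideal not isomorphic to any $\mathfrak{su}(2k+1)$. Then the Obata connection of
every left-invariant hypercomplex structure on $M$ preserves a left-invariant
subbundle of quaternionic rank one, and is flat if $n=1$. In all cases,
\[
\Hol(\nabla)\subsetneqq\GL(n,\HH).
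\]
\end{thm}

\begin{proof}
Consider the non-empty connected adapted subsets of $\Pi$ which are not of type
$A_{2k}$ for any $k$. By hypothesis, some component of $\Pi$ is such a subset.
Choose a minimal one, $D$. If $D$ were not of type $A_1$, a component of $D'$
would be a smaller one, by Lemmas \ref{lem:descent} and \ref{lem:roots}. So
$D=\{\alpha\}$. Lemma \ref{lem:descent} gives $J\g_{-\alpha}=\C H_\alpha^{1,0}$,
and Lemma \ref{lem:parallel} gives the subbundle. For $n>1$ the holonomy group
thus preserves a proper non-zero subspace of $\HH^n$, and we are done.

For $n=1$ we use $E$ as Soldatenkov uses the Euler field in \cite{Sol}. Here
$V=\g^{1,0}$, so $E=E_\alpha\neq0$ and $J\h^{0,1}=\g_\alpha=\n^+$. Lemma
\ref{lem:E} then gives $\nabla_XE=JX$ for all $X\in\g^{0,1}$. Since
$JE\in\h^{0,1}$, the conjugate of \eqref{kill} gives $\nabla_XE=0$ for
$X\in\g^{1,0}$. Thus $\nabla E$ is the parallel endomorphism $X\mapsto JX^{0,1}$.
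As $\nabla$ has no torsion, its curvature annihilates $E$, and with it the whole
basis $E,\overline E,JE,J\overline E$ of $\g$. So $\nabla$ is flat and
$\Hol(\nabla)$ is countable.
\end{proof}

\begin{rmk}
The quaternionic line found above is the sum of the copy of $\mathfrak{su}(2)$
attached to $\alpha$ and the line through $I(iH_\alpha)$. In the notation of
\cite{BFGV}, it is a summand $\h_j$ with $\mathfrak f_j=0$. In type $A_{2k}$ the
descent ends at $A_2$ and produces no such line, in agreement with \cite{Sol}.
\end{rmk}

\section{Proof of Theorem \ref{THM:B}}\label{sec:B}

Let $\fz$ be the centre of $\fu$ and set $\ft'=\ft\cap[\fu,\fu]$. We need two
properties of the groups in \eqref{list1}: $\dim\fz=\dim\ft'$, and $w_\Pi=-1$ on
$\ft'$. The following fact is also known from the classification \cite{DT}.

\begin{lem}\label{lem:centre}
If $M$ is in \eqref{list1}, then $I\ft'=\fz$.
\end{lem}

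\begin{proof}
Apply Lemma \ref{lem:descent} to each component $D$ of $\Pi$, then to each
component of each $D'$, and so on. Let $\mu_1,\dots,\mu_m$ be the highest roots
that occur. By Lemma \ref{lem:roots}, $w_\Pi=-1$ is a product of the reflections
$s_{\mu_j}$. Hence the $\mu_j$ have the same span as $\Delta$, and their coroots
span $i\ft'$. By the equality of dimensions, it suffices to show that
$\mu_l(IH_{\mu_j})=0$ for all $j$ and $l$.

For $l\neq j$ this follows from Lemma \ref{lem:descent} and \eqref{re}. For
$l=j$, write $\mu=\mu_j$. Lemmas \ref{lem:E} and \ref{lem:descent} give
\[
JH_\mu^{0,1}=\mu(H_\mu^{0,1})E_\mu,\qquad
J\overline{E_\mu}=[\overline{E_\mu},E_\mu]^{1,0}=cH_\mu^{1,0},
\]
where $c$ is real because $[\overline{E_\mu},E_\mu]\in i\ft$. Conjugating the
second equation and applying $J$ yields $c\,\mu(H_\mu^{0,1})=1$. So
$\mu(H_\mu^{0,1})$ is real, and $\mu(IH_\mu)=0$ by \eqref{re}.
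\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:B}]
Let $\delta$ be the sum of the positive roots, extended to $\g$ by zero on the
root spaces. The $1$-form $\eta=-i\,\delta\circ I$ is real. By Lemma
\ref{lem:centre} it vanishes on $[\fu,\fu]$, so $d\eta=0$.

For $X\in\g^{0,1}$, formula \eqref{dbar} shows that the trace of $\nabla_X$ on
$\g^{1,0}$ is $\delta(X)=-\eta(X)$. The antilinear map $Y\mapsto J\overline Y$ of
$\g^{1,0}$ intertwines $\nabla_X$ and $\nabla_{\overline X}$, so the trace equals
$-\eta(X)$ for every $X\in\g$. A non-zero left-invariant $(2n,0)$-form $\Psi$
therefore satisfies
\[
\nabla\Psi=\eta\otimes\Psi,\qquad\text{and hence}\qquad d\Psi=\eta\wedge\Psi.
\]
Since $d\eta=0$, the connection induced on $\Lambda^{2n,0}$ is flat. Thus the
restricted holonomy group lies in $\SL(n,\HH)$.

As in \cite{GP,BFGV}, extend the negative of the Killing form of $[\fu,\fu]$ to a
bi-invariant metric $g$, by requiring that $\fz\perp[\fu,\fu]$ and that
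$I\colon\ft'\to\fz$ be an isometry. The space $\fu$ is the orthogonal sum of
$\ft$ and the planes $P_\alpha=\fu\cap(\g_\alpha\oplus\g_{-\alpha})$,
$\alpha\in\Delta^+$, and
\begin{equation}\label{rot}
\operatorname{ad}_Z=-i\alpha(Z)\,I\quad\text{on }P_\alpha,
\qquad\text{for }Z\in\ft.
\end{equation}
As $\operatorname{ad}_Z$ is skew-symmetric, $g$ is $I$-Hermitian. Bi-invariance
and the vanishing of the Nijenhuis tensor of $I$ give
\[
d\omega(IX,IY,IZ)=-\sum_{\mathrm{cyclic}}g([IX,IY],Z)=-g([X,Y],Z).
\]
This $3$-form is bi-invariant, hence closed, so $\partial\bar\partial\omega=0$.

Finally, take an orthonormal basis $(e_a,Ie_a)$ of $\fu$ made of bases of $\ft$
and of the planes $P_\alpha$. Then $[e_a,Ie_a]\in\ft$, and bi-invariance together
with \eqref{rot} gives
\[
\theta(X)=\sum_a d\omega(e_a,Ie_a,X)=\sum_a g([e_a,Ie_a],IX)
=-i\,\delta(IX)=\eta(X).
\]
The form $\Psi$ has constant norm by left-invariance, so $(g,\Psi)$ solves
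\eqref{tCY}.
\end{proof}

\end{document}
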